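\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MMSE}{\mathrm{MMSE}_{\le D}}
\DeclareMathOperator{\cumul}{cumul}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{Tr}

\title{Sharp computational barriers for permutation-based problems,\\ and a cluster expansion for their cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Even, Giraud and Verzelen proved low-degree lower bounds for multiple feature matching, seriation and balanced clustering. Their conditions on the signal lose a large power of the degree $D$. We remove this loss. For matching $M\gg K$ datasets of $K$ vectors in $\R^p$ with squared separation $\Delta^2$, polynomials of degree $o(\min(p,M/K))$ fail below the exact spectral threshold $\Delta^4=p(K-1)/M$. For $M\le K^{1-\delta}$, polynomials of degree $D\le p$ fail when $\Delta^4\lesssim p\log^2(K)/D$. In high dimension, we prove that the constant in the first condition and the order of the second are optimal. For seriation with bandwidth $\sqrt n\ll\rho\ll n$, we locate the threshold at signal strength $\sqrt{n/8}/\rho$. All the lower bounds follow from one estimate on cumulant tensors of random permutations, valid at every order.
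\end{abstract}

\section{Introduction}

Many estimation problems can be solved at a much weaker signal by exhaustive search than by any known efficient method. A standard way to support the existence of such a gap is to prove that polynomials of low degree in the data fail. Suppose that we observe $Y=X+Z$, where $Z$ has i.i.d.\ $\cN(0,1)$ entries and is independent of the random signal $X$ and of a scalar target $x$. Set
\[
\MMSE:=\inf_{\deg f\le D}\E\big[(f(Y)-x)^2\big].
\]
Constants achieve $\Var(x)$. Schramm and Wein \cite[Theorem 2.2]{SW22} proved that, when all moments are finite,
\begin{equation}\label{eq:SW}
\MMSE\ \ge\ \Var(x)-\sum_{d=1}^D\frac1{d!}\sum_{a_1,\dots,a_d}\cumul(x,X_{a_1},\dots,X_{a_d})^2,
\end{equation}
where each $a_j$ runs over the coordinates of $X$ and $\cumul$ is the joint cumulant.

Even, Giraud and Verzelen \cite{EGV25b} bounded these cumulants for signals built from random permutations, using weighted dependency graphs \cite{Fer18}. Their theorems locate the thresholds up to factors such as $D^{40}$. The almost orthonormal bases of \cite{CGGV25} also handle permutations, in random graph models, and also lose powers of $D$.

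Sharper results are known for \emph{independent} latent variables. Sohn and Wein \cite{SoW25} and Chin, Mossel, Sohn and Wein \cite{CMSW25} obtained exact thresholds for spiked matrices and block models. Fu, Jones, Sohn and Wein \cite{FJSW26} reached degree $o(n)$ in the rank-one spiked Wigner model with a fixed prior. Closest to our work, Even \cite{Eve26} obtained the exact spectral (BBP) constant for Gaussian mixtures with $n$ independent labels and $K$ groups, for degrees up to order $(n/K^2)^{1/9}$.

\medskip\noindent{\bf Main contributions}\smallskip

1- We bound the Euclidean norm of the cumulant tensors of random permutations, with no restriction on their order (Theorem~\ref{thm:core}).\smallskip

2- We deduce low-degree (LD) lower bounds for the three problems of \cite{EGV25b}. They hold up to the exact spectral threshold, and the degree enters the signal condition with exponent one.\smallskip

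3- We prove matching upper bounds for feature matching and for seriation.

\medskip\noindent{\bf Multiple feature matching.}
Theorem 2.2 of \cite{EGV25b} assumes
\[
K\ge 2(D+2)^2\qquad\text{and}\qquad 64D^{40}\,\frac{\Delta^4}{p}\max\Big(1,\frac MK\Big)<1 .
\]
With $s=(1+D/p)\Delta^4/p$, Theorem~\ref{thm:feature} only assumes
\[
\tau:=\frac{sM}{K-1}<1\qquad\text{and}\qquad sD\le c_0\min\{\log(1/\tau),\log K\}^2 .
\]
In high dimension, neither the constant $1$ in the first inequality nor the squared logarithm in the second can be improved.

\medskip\noindent{\bf Seriation.}
Theorem 4.1 of \cite{EGV25b} assumes $2^{12}\lambda^2(D+1)^{42}\max(1,4\rho^2/n)<1$. For $\sqrt n\ll\rho\ll n$, we prove hardness when $8\lambda^2\rho^2/n\le1-\eps$, for all $D=o(\min(\rho^2/n,n/\rho))$. A spectral method beats the trivial estimator above this threshold.

\medskip\noindent{\bf Clustering.}
For $n\gg K^2$, we prove hardness below the BBP threshold for all $D=o(\min(p,n/K^2))$. This holds for prescribed group sizes and for independent labels, so it also raises the exponent $1/9$ of \cite{Eve26} to $1$ when no data are missing.

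\medskip\noindent{\bf Limitations and perspectives.}
Our upper bound at the spectral threshold for feature matching needs $p\ge M$, up to logarithms. In lower dimension the threshold may be higher, as shown in \cite{CV26} for a related clustering model. Just below the spectral threshold, we determine the critical degree only up to a factor $\log^2(KM)$. Our seriation bound is informative only for $D\lesssim n/\rho$. Finally, LD bounds are theorems about polynomials, and only evidence about general algorithms.

\paragraph{Notation and organisation.}
The letters $c,C$ denote positive numerical constants that may change between lines. We write $(K)_a=K(K-1)\cdots(K-a+1)$. The norm $\|\cdot\|$ is Euclidean for vectors and tensors, and is the operator norm for matrices. Section~\ref{sec:feature} treats feature matching, Section~\ref{sec:core} the cumulant bound, Section~\ref{sec:seriation} seriation and Section~\ref{sec:clustering} clustering. The proofs are in the appendices.

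\section{Multiple Feature Matching}\label{sec:feature}

\paragraph{Setup:} We use the prior of \cite{EGV25b}, whose model extends \cite{CD16}. Let $K,M\ge2$. Draw independently uniform permutations $\pi_1,\dots,\pi_M$ of $[K]$ and means $\mu_1,\dots,\mu_K\sim\cN(0,\lambda^2I_p)$. Put $\Delta^2=\lambda^2p$. For each \emph{site} $u=(i,m)\in[K]\times[M]$, that is, for row $i$ of dataset $m$, we observe
\[
Y_u=\mu_{\pi_m(i)}+Z_u,\qquad Z_u\sim\cN(0,I_p).
\]
The label of $u$ is $\pi_m(i)$, and $\Gamma_{uv}$ is the indicator that $u$ and $v$ have the same label. The target is $x=\Gamma_{(1,1),(1,2)}$, with $\Var(x)=(K-1)/K^2$. By symmetry, $\MMSE$ equals the normalised matrix risk of \cite{EGV25b}.

\subsection{LD lower bound}

The numerical constants $c_0,C_0>0$ below are fixed in Appendix~\ref{app:sum}.

\begin{definition}
For $s>0$ and integers $K,M\ge2$, $D\ge1$, let $\tau=sM/(K-1)$. We call $(s,K,M,D)$ \emph{subcritical} if
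\[
\tau<1\qquad\text{and}\qquad sD\le c_0\min\{\log(1/\tau),\log K\}^2 .
\]
In this case we set
\[
\eta=\frac{C_0\,s\,e^{C_0\sqrt{sD}}}{K(1-\tau)^2}.
\]
\end{definition}

\begin{thm}\label{thm:feature}
Let $K,M\ge2$, $p,D\ge1$ and $s=\lambda^4(p+D)$. If $(s,K,M,D)$ is subcritical, then $\eta\le K^{-1/2}$ and
\[
\MMSE\ \ge\ (1-\eta)\Var(x).
\]
\end{thm}

Checking the condition in the two main regimes gives the following.

\begin{cor}\label{cor:feature}
Fix $\eps,\delta\in(0,1)$. We have $\MMSE=(1-o(1))\Var(x)$ in both cases below.
\begin{enumerate}
\item[(a)] $M/K\to\infty$, $D=o(\min(p,M/K))$ and $\Delta^4\le(1-\eps)\,p(K-1)/M$. Here $K$ may be bounded.
\item[(b)] $K\to\infty$, $M\le K^{1-\delta}$, $D\le p$ and $\Delta^4\le c_\delta\,p\log^2(K)/D$, where $c_\delta>0$ depends only on $\delta$.
\end{enumerate}
\end{cor}

In comparison, exact recovery is statistically possible once $\Delta^2\gtrsim\log(KM)+\sqrt{p\log(KM)/M}$ \cite[Proposition A.1]{EGV25b}.

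\subsection{Matching the LD lower bound}

\begin{prop}\label{prop:spectral}
Fix $\eps\in(0,1)$ and let $N=KMp$ be large enough. Assume $M\ge K\ge\log^4N$, $p\ge M\log^4N$ and $\Delta^4\ge(1+\eps)pK/M$. Then $\MMSE\le N^{-3}$ for $D\ge C_\eps\log^2N$. Moreover, given $\lambda$, a randomised polynomial-time algorithm recovers $\Gamma$ exactly with probability at least $1-4/N$.
\end{prop}

In this range, as soon as $M/K\gg\log^2N$, the ratio $\MMSE/\Var(x)$ at $D=\lceil C_\eps\log^2N\rceil$ therefore jumps from $1-o(1)$ to $o(1)$ at $\Delta^4=pK/M$. The next result addresses the dependence on the degree.

\begin{prop}\label{prop:search}
Let $n=KM$. There is a numerical constant $C$ such that, if an integer $m\in[2,M]$ satisfies $p\ge Cm\log n$ and $\Delta^4\ge Cp\log(n)/m$, then $\MMSE\le n^{-2}$ for all $D\ge Cm\log n$.
\end{prop}

Take $m=\lfloor D/(C\log n)\rfloor$ and compare with Corollary~\ref{cor:feature}(b). For $M\le K^{1-\delta}$ and $2C\log n\le D\le\min(p,CM\log n)$, the degree-$D$ threshold is
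\[
\Delta^2\ \asymp\ \log(K)\sqrt{p/D},
\]
up to factors depending only on $\delta$. At the signal level of Corollary~\ref{cor:feature}(a), the proposition shows that degree $O((M/K)\log^2n)$ suffices, provided $K\gg\log n$ and $p\gg(M/K)\log^2n$.

\section{Bounding cumulants of random permutations}\label{sec:core}

\subsection{Core bound on cumulants}

Identify the labels with $\Z_K=\Z/K\Z$. Let $\pi_1,\dots,\pi_M:[K]\to\Z_K$ be independent, and either all uniform bijections or all uniform maps.

Let $H$ be a multigraph with vertices in $[M]$, with $k$ edges, no loop and no isolated vertex. Write $d_m$ for the degree of $m$. Each edge $e$ carries an orientation and a \emph{shift} $g_e\in\Z_K$. The shifts are needed only for seriation. An \emph{indexing} $\bi$ gives each half-edge $h$ a row $i_h\in[K]$. A half-edge $h$ at the vertex $m$ then occupies the site $(i_h,m)$. If $e$ goes from $h$ at $m$ to $h'$ at $m'$, set
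\[
W_e(\bi)=\1\{\pi_{m'}(i_{h'})-\pi_m(i_h)=g_e\}-\frac1K .
\]
Let $\kappa_H(\bi)=\cumul\big((W_e(\bi))_{e\in H}\big)$ and $\|\kappa_H\|^2=\sum_{\bi}\kappa_H(\bi)^2$.

\begin{thm}\label{thm:core}
For every such $H$ and every $L\in[1,1+\frac16\log K]$,
\[
\|\kappa_H\|^2\ \le\ K^2\Big(\frac C{L^2}\Big)^{k}\prod_{m\in V(H)}\frac{e^{6L}\,d_m!}{K}.
\]
\end{thm}

The factorials appear to the first power in the \emph{squared} norm. This is what makes our conditions linear in $D$. The free parameter $L$ produces the squared logarithm.

We use the theorem through the following sum. Let $\cE$ be the set of unordered pairs of sites in different datasets, so that $|\cE|=K^2\binom M2$. Fix shifts $g_{mm'}$ for $m<m'$. For $e=\{(i,m),(j,m')\}\in\cE$, put $\Gamma_e=\1\{\pi_{m'}(j)-\pi_m(i)=g_{mm'}\}$, and define
\[
T_k=\frac1{k!}\sum_{e_1,\dots,e_k\in\cE}\cumul(\Gamma_{e_1},\dots,\Gamma_{e_k})^2 .
\]

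\begin{prop}\label{prop:sum}
If $(s,K,M,D)$ is subcritical, then $\eta\le K^{-1/2}$ and
\[
\sum_{k=2}^{D+1}k\,s^{k-1}T_k\ \le\ \frac\eta2\,|\cE|\,\frac{K-1}{K^2}.
\]
\end{prop}

\subsection{From cumulants to trees of bridgeless graphs}

Theorem~\ref{thm:core} is proved in four steps, detailed in Appendix~\ref{app:core}.

\paragraph{Step 1: Expansion.} Once $\bi$ is fixed, each edge joins two sites. A nonempty set $\gamma$ of edges thus defines a graph on sites, with connected components $A_1,\dots,A_q$. As in the reduction step of \cite{EGV25b}, which follows \cite{Fer18}, we multiply the variables within each component:
\[
w_\gamma(\bi)=\cumul\Big(\prod_{e\in A_1}W_e(\bi),\dots,\prod_{e\in A_q}W_e(\bi)\Big).
\]
We view $w_\gamma$ as a tensor indexed by the half-edges of $\gamma$ only. We call $\gamma$ a \emph{piece} if, as a subgraph of $H$, it is connected and has no bridge. A \emph{gluing} is a partition of the edges of $H$ into pieces $\gamma_1,\dots,\gamma_r$, together with a set $\mathcal T$ of $r-1$ pairs of half-edges. The two half-edges of a pair lie at the same vertex, and $\mathcal T$ forms a spanning tree on the pieces. The polymer expansion of statistical mechanics \cite{Pen67,KP86} gives the following bound.

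\begin{lem}\label{lem:expand}
We have $\kappa_H=0$ unless $H$ is connected and bridgeless. Moreover,
\[
|\kappa_H(\bi)|\le\sum_{\rm gluings}\ \prod_{t=1}^r|w_{\gamma_t}(\bi)|\prod_{\{h,h'\}\in\mathcal T}\1\{i_h=i_{h'}\}.
\]
\end{lem}

\paragraph{Step 2: A single piece.} Sampling without replacement is handled entirely in this step. Write $d_m(\gamma)$ for the degree of $m$ in $\gamma$.

\begin{lem}\label{lem:piece}
For $L$ as in Theorem~\ref{thm:core}, $\displaystyle\ \|w_\gamma\|^2\le K^2\Big(\frac C{L^2}\Big)^{|\gamma|}\prod_{m\in V(\gamma)}\frac{e^{3L}d_m(\gamma)!}{K}$.
\end{lem}

\paragraph{Step 3: Counting pieces.} Give each piece the weight
\[
\omega(\gamma)=\prod_{m\in V(\gamma)}\big(d_m(\gamma)!\,/\,d_m^{\,d_m(\gamma)}\big)^{1/2}.
\]

\begin{lem}\label{lem:count}
For every vertex $m_0$ and every $j\ge1$, the pieces with $j$ edges that contain $m_0$ have total weight at most $(2e^2)^j$.
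\end{lem}

This is the key step. Exploring an edge from the vertex $m$ costs about $d_m$ choices, whereas the weight only pays for the geometric mean of the degrees of its two ends. A bridgeless graph can be explored along a strongly connected orientation or along its reverse, and one of the two is cheap enough. Two-edge-connectivity plays a related role in \cite{MS12}.

\paragraph{Step 4: Summing over gluings.} Each pair in $\mathcal T$ divides the squared norm by $K$, and Lemma~\ref{lem:count} bounds the weighted number of gluings by $C^k$.

\section{Seriation}\label{sec:seriation}

Let $\pi$ be a uniform permutation of $[n]$ and let $\rho\ge1$ be an integer. As in \cite{EGV25b}, we observe $Y=X+Z\in\R^{n\times n}$, where $X_{ij}=\lambda\1\{|\pi(i)-\pi(j)|\le\rho\}$ and the $n^2$ entries of $Z$ are i.i.d.\ $\cN(0,1)$. The target is $x=X_{12}/\lambda$.

\begin{thm}\label{thm:seriation}
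Let $M=2\rho+1$, $K=\lfloor n/M\rfloor-D$ and $s=2\lambda^2$. If $K>D$ and $(s,K,M,D)$ is subcritical, then
\[
\MMSE\ \ge\ \Big(1-\frac{D+2}K-\eta\Big)\Var(x).
\]
\end{thm}

Suppose that $D\rho=o(n)$, so that $\tau\sim2\lambda^2(2\rho+1)^2/n$. Then $\MMSE=(1-o(1))\Var(x)$ in both of the following cases:
\begin{itemize}
\item $8\lambda^2\rho^2/n\le1-\eps$ and $D=o(\rho^2/n)$;
\item $\rho\le n^{1/2-\delta}$ and $\lambda^2\le c_\delta\log^2(n)/D$.
\end{itemize}
For $D\asymp\log n$, the second condition matches, up to a constant, the level $\lambda\asymp\sqrt{\log n}$ at which entrywise thresholding succeeds. The first condition is sharp.

\begin{prop}\label{prop:serupper}
Suppose $\rho\to\infty$, $\rho=o(n)$ and $8\lambda^2\rho^2/n\to\theta^2$ with $\theta\in(1,\infty)$. There are $c_\theta>0$ and a polynomial-time estimator $\hat X$ such that $\E\|\hat X-X\|_F^2\le(1-c_\theta)\,\E\|X-\E X\|_F^2$ for large $n$.
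\end{prop}

\section{Clustering}\label{sec:clustering}

We now observe $Y_i=\mu_{\pi(i)}+Z_i$ for $i\in[n]$, with $\mu$ as in Section~\ref{sec:feature}. The target is $x=\1\{\pi(1)=\pi(2)\}$.

\begin{thm}\label{thm:clustering}
Let $s=\lambda^4(p+D)$ and let $(s,K,M,D)$ be subcritical.
\begin{enumerate}
\item[(a)] If $n=KM$ and $\pi$ is uniform among labellings with $K$ groups of size $M$, then $\MMSE\ge(1-\frac1n)(1-\eta)\Var(x)$.
\item[(b)] If the labels are i.i.d.\ uniform and $M\ge\max(n/K,2D+2)$, then $\MMSE\ge(1-\eta)\Var(x)$.
\end{enumerate}
\end{thm}

In both models, this gives hardness for $\Delta^4\le(1-\eps)pK(K-1)/n$ and $D=o(\min(p,n/K^2))$. Part (a) removes the factor $D^{22}(D+2)^2$ and the side conditions of \cite[Theorem 5.2]{EGV25b}. In the setting of part (b), \cite[Theorem 2]{Eve26} requires $D^9\Delta^4<p$ and $D^5\le p$.

\appendix

\section{Background on cumulants}

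Let $F$ be a function on the nonempty subsets of a finite set. Its \emph{connected part} is the unique function $F^c$ such that, for all $S$,
\[
F(S)=\sum_{P\text{ partition of }S}\ \prod_{T\in P}F^c(T).
\]
Explicitly, $F^c(S)=\sum_P(-1)^{|P|-1}(|P|-1)!\prod_{T\in P}F(T)$, which is the M\"obius formula. Joint cumulants are the connected parts of mixed moments. They vanish when the variables split into two nonempty independent families. From order two on, they are unchanged by adding constants to the variables.

For a graph $G$, let $\phi(G)$ be the sum of $(-1)^{|E(G')|}$ over its connected spanning subgraphs $G'$. Expanding $(1-1)^{|E(G)|}$ and grouping by components gives
\begin{equation}\label{eq:hardcore}
\1\{G\text{ has no edge}\}=\sum_{P\text{ partition of }V(G)}\ \prod_{T\in P}\phi(G[T]).
\end{equation}
Penrose's inequality \cite{Pen67} states that $|\phi(G)|$ is at most the number of spanning trees of $G$.

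The next lemma controls the normalising factor of sampling without replacement. Let $\psi(a)=K^a/(K)_a$ for $0\le a\le K$, and let $\psi^c(|S|)$ denote the connected part of $S\mapsto\psi(|S|)$.

\begin{lem}\label{lem:psi}
For $1\le b\le K$, we have $0\le\psi^c(b)\le b^{b-2}(30/K)^{b-1}$.
\end{lem}

\begin{proof}
Let $\Psi(t)=\sum_{a\le K}\psi(a)t^a/a!$. Since $(K-a)\psi(a+1)=K\psi(a)$, we have $K\Psi'-t\Psi''=K\Psi$ modulo $t^K$. Hence $u=\Psi'/\Psi$ satisfies $Ku-t(u'+u^2)=K$ modulo $t^K$. Its coefficients $u_j=\psi^c(j+1)/j!$ obey $u_0=1$ and
\[
(K-j)u_j=\sum_{i+i'=j-1}u_iu_{i'},\qquad 1\le j<K .
\]
As $(K-1)_i(K-1)_{i'}\ge(K-1)_{i+i'}$, induction gives $0\le u_j\le{\rm Cat}_j/(K-1)_j$, where ${\rm Cat}_j\le4^j$ is the Catalan number. Finally, $(K-1)_j=(K)_{j+1}/K\ge K^je^{-j-1}$ and $j!\le(j+1)^{j-1}$. The claim follows from $4e^2<30$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{app:core}

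\subsection{Proof of Lemma~\ref{lem:expand}}

Fix $\bi$. We first show that $w_\gamma=0$ unless $\gamma$ is a piece. If $\gamma$ is disconnected in $H$, this follows from the independence of the $\pi_m$. Suppose that $e$ is a bridge of $\gamma$. Add one independent uniform element of $\Z_K$ to all the $\pi_m$ on one side of $e$. This preserves the joint law, leaves $W_{e'}$ unchanged for $e'\in\gamma\setminus\{e\}$, and averages $W_e$ to zero. So $\E\prod_{e'\in S}W_{e'}=0$ whenever $e\in S\subseteq\gamma$, and every term of the M\"obius formula for $w_\gamma$ vanishes. The same argument applies to $\kappa_H$.

Let $S$ be a set of edges. A partition of the components of its site graph is the same thing as a partition of $S$ into sets that pairwise share no site. By the definition of cumulants,
\[
\E\prod_{e\in S}W_e=\sum_{\{\gamma_1,\dots,\gamma_r\}\text{ partition of }S}\1\{G\text{ has no edge}\}\prod_{t}w_{\gamma_t},
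\]
where the graph $G$ joins $t$ and $t'$ when $\gamma_t$ and $\gamma_{t'}$ share a site. Insert \eqref{eq:hardcore}. By uniqueness of the connected part,
\[
\kappa_H=\sum_{\{\gamma_1,\dots,\gamma_r\}\text{ partition of }E(H)}\phi(G)\prod_tw_{\gamma_t}.
\]
Apply Penrose's inequality. Then bound the indicator that $\gamma_t$ and $\gamma_{t'}$ share a site by $\sum\1\{i_h=i_{h'}\}$, summed over half-edges $h$ of $\gamma_t$ and $h'$ of $\gamma_{t'}$ at a common vertex.\qed

\subsection{Proof of Lemma~\ref{lem:piece}}

Put $B=e^L$. Fix an indexing of $\gamma$ that occupies $a_m\le K$ sites in dataset $m$, and $v=\sum_ma_m$ sites in total. We first prove
\begin{equation}\label{eq:pointwise}
|w_\gamma(\bi)|\le C^vK^{1-v}\prod_m\max(B,a_m/B)^{a_m}.
\end{equation}

Let $V_1,\dots,V_q$ be the site sets of the components $A_1,\dots,A_q$. Each has at least two sites, so $q\le v/2$. For $S\subseteq[q]$ put $V_S=\bigcup_{t\in S}V_t$. Let $\xi$ be i.i.d.\ uniform labels on the sites, and let $f_t(\xi)$ be the product $\prod_{e\in A_t}W_e$ evaluated at these labels. Every factor is at most $1$ in absolute value. Given the label of one of its ends, its absolute value has mean at most $2/K$. Keeping a spanning tree of $A_t$ and integrating out leaves gives $\E|f_t(\xi)|\le(2/K)^{|V_t|-1}$. For uniform maps, $w_\gamma(\bi)=0$ unless $q=1$, so \eqref{eq:pointwise} follows.

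We turn to bijections. A \emph{link} is a pair of distinct occupied sites in the same dataset. It is a \emph{conflict} if $\xi$ takes the same value on both sites. If $V_S$ has $a_m(S)$ sites in dataset $m$, then
\begin{equation}\label{eq:density}
\E\prod_{t\in S}\prod_{e\in A_t}W_e=\E\Big[\1\{\text{no conflict in }V_S\}\prod_{t\in S}f_t(\xi)\Big]\prod_m\psi(a_m(S)).
\end{equation}
Let $G_\xi$ be the graph on $[q]$ that joins two components with a conflict between them. By \eqref{eq:hardcore}, the expectation on the right of \eqref{eq:density} equals $\sum_P\prod_{T\in P}b(T)$, where $P$ runs over the partitions of $S$ and
\[
b(T)=\E\Big[\phi(G_\xi[T])\prod_{t\in T}f_t(\xi)\1\{\text{no conflict in }V_t\}\Big].
\]
By Penrose's inequality, $|\phi(G_\xi[T])|$ is at most the number of sets of conflicts that form a spanning tree on $T$. Such a set, together with spanning trees of the $A_t$, is a spanning tree of $V_T$. Integrating out leaves again,
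\[
|b(T)|\le(2/K)^{|V_T|-1}\,\#\{\text{sets of links forming a spanning tree on }T\}.
\]
Similarly, $\prod_m\psi(a_m(S))=\sum_{P'}\prod_{U\in P'}\psi^c(|U|)$, where $P'$ runs over the partitions of $V_S$ into subsets of single datasets. By Lemma~\ref{lem:psi} and Cayley's formula, $\psi^c(|U|)$ is at most $(30/K)^{|U|-1}$ times the number of trees on $U$.

Thus \eqref{eq:density} is a sum over pairs $(P,P')$, and each term factorises over the groups of components that $P$ and $P'$ jointly connect. Its connected part $w_\gamma(\bi)$ is therefore the same sum, restricted to the pairs that connect all of $[q]$. Hence
\begin{equation}\label{eq:forests}
|w_\gamma(\bi)|\le\sum_{F,F'}\Big(\frac2K\Big)^{v-q+|F|}\Big(\frac{30}K\Big)^{|F'|}\le60^vK^{1-v}\sum_{F,F'}K^{q-1-|F|-|F'|}.
\end{equation}
Here $F$ and $F'$ are sets of links, $F$ is a forest on the components, $F'$ is a forest on the sites, and $F\cup F'$ connects the components.

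Within each dataset, both $F$ and $F'$ are forests. There are at most $\binom aja^j$ forests with $j$ edges on $a$ points: choose the non-roots and their parents. Fix the numbers $j_m,j_m'$ of links of $F,F'$ in each dataset, and suppose that some pair in \eqref{eq:forests} has these numbers. Its union contains a spanning tree of the components, with $t_m\le\min(j_m+j'_m,a_m)$ links in dataset $m$ and $\sum_mt_m=q-1\le v/2$. Since $a_m\le K$,
\[
K^{q-1}\prod_m\Big(\frac{a_m}K\Big)^{j_m+j_m'}\le\prod_ma_m^{t_m}\le B^{v}\prod_m\max(1,a_m/B^2)^{a_m}=\prod_m\max(B,a_m/B)^{a_m}.
\]
Summing $\prod_m\binom{a_m}{j_m}\binom{a_m}{j'_m}$ costs a factor at most $4^v$. This proves \eqref{eq:pointwise}.

It remains to sum over indexings. At a vertex of degree $d$ in $\gamma$, at most $S(d,a)K^a$ choices of rows occupy exactly $a$ sites, where $S(d,a)$ is the Stirling number of the second kind. From $\sum_dS(d,a)L^d/d!=(e^L-1)^a/a!$ we get $S(d,a)\le d!L^{-d}B^a/a!$. So, apart from the global factor $C^{|\gamma|}K^2$, this vertex contributes to $\|w_\gamma\|^2$ a factor at most
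\[
\frac{d!}{L^d}\sum_{a=1}^{\min(d,K)}\frac{(B/K)^a}{a!}\Big(B^{2a}+\frac{a^{2a}}{B^{2a}}\Big)
\le\frac{d!}{L^d}\Big(e^{B^3/K}-1+\sum_{a=1}^{\min(d,K)}\Big(\frac aK\Big)^a\Big)
\le\frac{d!}{L^d}\cdot\frac{CB^3+d^2}K .
\]
We used $a!\ge(a/e)^a$, $B\ge e$ and $B^3\le e^3K$. The degrees sum to $2|\gamma|$, and the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:count}}

Put $z_m=d_m(\gamma)/d_m$, so that $\omega(\gamma)\le\prod_mz_m^{d_m(\gamma)/2}$. By Robbins' theorem \cite{Rob39}, a connected bridgeless multigraph has a strongly connected orientation. Its reverse is also strongly connected, and the two out-degrees at $m$ add up to $d_m(\gamma)$. So one of the two orientations has out-degrees $o_m\ge1$ satisfying
\[
\omega(\gamma)\le\prod_mz_m^{o_m}\le e^{2j}\prod_m\frac{o_m!}{d_m^{o_m}}\le e^{2j}\prod_m\binom{d_m}{o_m}^{-1}.
\]
The second inequality uses $y^o\le o!\,e^y$ with $y=d_m(\gamma)$.

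Explore the oriented piece by breadth-first search from $m_0$. At each vertex, record its out-degree and then its set of outgoing edges. Every vertex is reached, so the record determines $\gamma$. The successive out-degrees form one of the $2^{j-1}$ compositions of $j$. Given this composition, each step offers $\binom{d_m}{o_m}$ choices, where $m$ is determined by the earlier steps. These choices cancel the weights above, so the total is at most $2^je^{2j}$.\qed

\subsection{Conclusion}

Fix a gluing. The tensor $w_\gamma$ is invariant under permuting the rows of a dataset. Hence, for a half-edge $h$ and a row $a$, we have $\sum_{\bi}w_\gamma(\bi)^2\1\{i_h=a\}=\|w_\gamma\|^2/K$. Removing the leaves of $\mathcal T$ one at a time, the term of this gluing in Lemma~\ref{lem:expand} has squared norm $K^{1-r}\prod_t\|w_{\gamma_t}\|^2$. By Lemma~\ref{lem:piece}, this is at most
\[
(C/L^2)^k\,K^{r+1-N}e^{3LN}\prod_{t,m}d_m(\gamma_t)!\,,\qquad\text{where }N=\sum_t|V(\gamma_t)|.
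\]
Let $\nu=|V(H)|$. The pieces are glued along a tree, so $N=\nu+r-1+g$ with $0\le g\le2k$. Also $N\ge2r$, which gives $r\le\nu+g$ and $N\le2\nu+2g$. Since $e^{6L}\le e^6K$,
\[
K^{r+1-N}e^{3LN}\le K^2(e^{6L}/K)^{\nu+g}\le C^kK^2(e^{6L}/K)^\nu .
\]
Moreover, $\prod_{t,m}d_m(\gamma_t)!=\prod_md_m^{d_m}\prod_t\omega(\gamma_t)^2$, and $d^d\le e^dd!$. By the triangle inequality, the theorem follows once we show
\begin{equation}\label{eq:gluings}
\sum_{\rm gluings}\ \prod_t\omega(\gamma_t)\le C^k .
\end{equation}

Order the half-edges of $H$. Root $\mathcal T$ at the piece that contains the first one. List the pieces in breadth-first order, sorting children by the half-edge of their parent to which they are glued. Record three things:
\begin{itemize}
\item the sizes of the pieces, with at most $2^k$ possibilities;
\item for each half-edge of each piece, in order, the number of children glued to it, with at most $\binom{3k}k\le8^k$ possibilities;
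\item for each piece but the root, the rank of its half-edge glued to its parent, with at most $\prod_t2|\gamma_t|\le2^k$ possibilities.
\end{itemize}
The record and the list determine the gluing. Given the record, $\gamma_t$ has a prescribed size and contains a vertex determined by $\gamma_1,\dots,\gamma_{t-1}$. Summing over $\gamma_r,\dots,\gamma_1$ in turn with Lemma~\ref{lem:count} gives at most $(2e^2)^k$. This proves \eqref{eq:gluings}.\qed

\section{Proof of Proposition~\ref{prop:sum}}\label{app:sum}

As in \cite{SoW25,CMSW25}, the sharp constant comes from the vertices of degree two. Here they can be integrated out exactly.

\begin{lem}\label{lem:two}
We have $\displaystyle\|\kappa_H\|^2\le CK^2(K-1)^{-|V(H)|}\prod_{m:\,d_m\ge3}C^{d_m}d_m!$.
\end{lem}

\begin{proof}
We may assume that $H$ is connected and bridgeless. A direct computation gives
\[
\E\Big[\Big(\1\{\pi_m(j)=a\}-\frac1K\Big)\Big(\1\{\pi_m(j')=b\}-\frac1K\Big)\Big]=J_{jj'}\Big(\1\{a=b\}-\frac1K\Big),
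\]
with $J_{jj'}=(\1\{j=j'\}-1/K)/(K-1)$ for bijections and $J_{jj'}=\1\{j=j'\}/K$ for maps. In both cases $\|J\|_F^2\le1/(K-1)$.

Suppose that $m$ has degree two and two distinct neighbours. Reversing an edge only changes the sign of its shift, so assume that $e$ enters $m$ at row $j$ and $e'$ leaves $m$ at row $j'$. Averaging $W_eW_{e'}$ over $\pi_m$ gives $J_{jj'}W_{e''}$, where $e''$ joins the two neighbours and has shift $g_e+g_{e'}$. In the M\"obius formula, the partitions that separate $e$ from $e'$ contribute zero. Hence $\kappa_H=J\otimes\kappa_{H'}$, where $H'$ has $e''$ in place of $e$ and $e'$.

Repeat this operation as long as possible. The remaining vertices keep their degrees. The final graph is either a double edge, or each of its edges has an end of degree at least three. So it has at most $2+\sum_{d_m\ge3}d_m$ edges. Apply Theorem~\ref{thm:core} to it with $L=1$.
\end{proof}

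Put $R=M/(K-1)$, so that $\tau=sR$ and $K^2R^2\le16|\cE|/K^2$. Let $2\le k\le D+1\le2D$. Orienting the pairs $e_1,\dots,e_k$ gives
\[
T_k=\frac1{2^kk!}\sum\|\kappa_H\|^2,
\]
where the sum runs over the maps from $2k$ half-edges to $[M]$ that create no loop. We group these maps by the partition of $[2k]$ that they induce. A partition with $\nu$ blocks comes from at most $M^\nu$ maps. It contributes only if $\nu\ge2$ and all its blocks have size at least two. We distinguish two cases, according to a small numerical constant $\tau_0$.

\paragraph{Case $\tau\le\tau_0$.} Take $L=1+C_1\sqrt{sD}$, with $C_1$ a large constant. For $c_0$ small enough, $C_1\sqrt{sD}\le\frac1{12}\min\{\log(1/\tau),\log K\}$. So $L$ is allowed in Theorem~\ref{thm:core}, and $\tau e^{6L}\le e^6\sqrt{\tau_0}$. The sum of $\prod_{U\in P}|U|!$ over the partitions $P$ of $[2k]$ into $\nu$ blocks equals $\binom{2k-1}{\nu-1}(2k)!/\nu!$. Also $(2k)!/(k!\,\nu!)\le4^kk^{k-\nu}$ for $\nu\le k$. Hence
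\[
s^{k-1}T_k\le K^2s^{k-1}\Big(\frac C{L^2}\Big)^k\sum_{\nu=2}^k(Re^{6L})^\nu k^{k-\nu}
\le K^2R^2s\,e^{12L}\,kC^k\max\Big(\tau e^{6L},\frac{sk}{L^2}\Big)^{k-2}.
\]
As $sk/L^2\le2/C_1^2$, we can fix $\tau_0$ and $C_1$ so that the maximum is at most $1/(2C)$. Then
\[
\sum_kks^{k-1}T_k\le C'K^2R^2s\,e^{12C_1\sqrt{sD}}.
\]

\paragraph{Case $\tau_0<\tau<1$.} Write $[t^{j}]$ for coefficient extraction. By Lemma~\ref{lem:two} and the exponential formula,
\[
T_k\le CK^2\,\frac{(2k)!}{2^kk!}\,[t^{2k}]\exp\Big(\frac{Rt^2}2+R\sum_{d\ge3}(Ct)^d\Big).
\]
The coefficients are nonnegative, so this one is at most $t^{-2k}$ times the value of the series at any $t>0$. Choose $t^2=2k/R$. We have $k/R=sk/\tau\le2c_0\log^2(1/\tau)/\tau_0$, so $Ct\le1/2$ for $c_0$ small. Using $(2k)!/(2^kk!)\le\sqrt2(2k/e)^k$, and decreasing $c_0$ again,
\[
T_k\le CK^2R^k\exp\big(Ck\sqrt{k/R}\big)\le CK^2R^k\tau^{-k/2}.
\]
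Thus $\sum_kks^{k-1}T_k\le CK^2R^2s\sum_kk\tau^{k/2-2}\le C'K^2R^2s/(1-\tau)^2$.

\paragraph{Conclusion.} In both cases the claimed bound holds for a large enough $C_0$, which does not depend on $c_0$. Finally, subcriticality gives $s/(1-\tau)^2\le4c_0\max(1,\log^2K)$ and $e^{C_0\sqrt{sD}}\le K^{C_0\sqrt{c_0}}$. So $\eta\le K^{-1/2}$ for $c_0$ small enough.\qed

\section{Proofs of the LD lower bounds}

\subsection{Proof of Theorem~\ref{thm:feature}}

Given the labels, the signal $X$ is Gaussian. So, for $t\in\R$ and a matrix $\Theta$,
\[
\E e^{tx+\langle\Theta,X\rangle}=\E\exp\Big(tx+\frac{\lambda^2}2\langle\Gamma,\Theta\Theta^{\top}\rangle\Big).
\]
Differentiate the logarithm at zero. The cumulants of odd order in $X$ vanish, and we recover the pairing formula of \cite[Theorem 2.5]{EGV25a}:
\[
\cumul(x,X_{u_1j_1},\dots,X_{u_{2l}j_{2l}})=\lambda^{2l}\sum_P\1\{j_a=j_b\text{ for all }\{a,b\}\in P\}\,A_P(u_1,\dots,u_{2l}).
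\]
Here $P$ runs over the pairings of $[2l]$, and $A_P=\cumul(x,(\Gamma_{u_au_b})_{\{a,b\}\in P})$.

The squares of these cumulants sum to $\lambda^{4l}\sum_{P,P'}p^{{\rm cyc}(P,P')}\langle A_P,A_{P'}\rangle$, where ${\rm cyc}$ counts the cycles of $P\cup P'$. All the $A_P$ have the same norm. By Wick's formula,
\[
\sum_{P'}p^{{\rm cyc}(P,P')}=\E(\chi^2_p)^l=p(p+2)\cdots(p+2l-2)\le(p+D)^l\qquad\text{for }2l\le D .
\]
There are $(2l)!/(2^ll!)$ pairings, and the factor $2^l$ disappears when we pass from ordered to unordered pairs of sites. So \eqref{eq:SW} yields
\begin{equation}\label{eq:wick}
\Var(x)-\MMSE\le\sum_{l=1}^{D}\frac{s^l}{l!}\sum_{e_1,\dots,e_l}\cumul(x,\Gamma_{e_1},\dots,\Gamma_{e_l})^2,
\end{equation}
where the $e_a$ run over unordered pairs of distinct sites. This holds for any law of the labels.

In feature matching, $\Gamma_e$ is constant for $e\notin\cE$, so only pairs in $\cE$ contribute. By symmetry, we may replace $x$ by $\Gamma_{e_0}$ and average over $e_0\in\cE$. The right side of \eqref{eq:wick} becomes $|\cE|^{-1}\sum_{k=2}^{D+1}ks^{k-1}T_k$, with all shifts zero. Proposition~\ref{prop:sum} concludes.\qed

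\subsection{Proof of Theorem~\ref{thm:clustering}}

(a) Split the rows uniformly at random into $M$ datasets, each with one row from every group. Allowing the coefficients of the polynomial to depend on this splitting can only lower the risk. Given the splitting, the model is that of Section~\ref{sec:feature}. Summing over pairs of rows, Theorem~\ref{thm:feature} gives
\[
\binom n2\MMSE\ge(1-\eta)\,|\cE|\,\frac{K-1}{K^2}.
\]
It remains to note that $|\cE|/K=\binom n2\E x$ and $1-\frac1K=(1-\frac1n)(1-\E x)$.

(b) Adding rows can only lower the risk, so assume $n=KM$. Split the rows into $M$ fixed datasets of size $K$. The $\pi_m$ are then uniform maps. Define $T_k'$ like $T_k$, but with all pairs of distinct rows. A uniform permutation of the rows preserves the cumulants. It sends $k\le D+1$ given pairs into $\cE$ with probability at least $1-k/M\ge1/2$. Hence $T'_k\le2T_k$. Average \eqref{eq:wick} over all $\binom n2\ge|\cE|$ choices of the target pair, and apply Proposition~\ref{prop:sum}.\qed

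\subsection{Proof of Theorem~\ref{thm:seriation}}

Let $\mathsf P_N$ and $\mathsf C_N$ be the graphs on $[N]$ and on $\Z_N$ that join distinct points at distance at most $\rho$. Off the diagonal, $X/\lambda$ is the adjacency matrix of a uniformly relabelled copy of $\mathsf P_n$. Put $n'=KM$. Both $n'$ and $n-n'$ exceed $2D\rho$.

\paragraph{Step 1: Closing most of the path into a cycle.} We claim that $\MMSE$ is unchanged if $\mathsf P_n$ is replaced by the disjoint union $\mathsf C_{n'}\sqcup\mathsf P_{n-n'}$. This adapts a classical locality argument of finite model theory \cite[Chapter 4]{Lib04}.

The risk of a polynomial of degree $D$ depends only on the moments of order at most $2D$ of the adjacency matrix. These moments are normalised counts of injective homomorphisms from graphs with at most $2D$ edges. By M\"obius inversion over quotients, and by multiplicativity over components, they are determined by the homomorphism counts $\hom(F,\cdot)$ of connected graphs $F$ with at most $2D$ edges.

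For such an $F$, consider the maps $V(F)\to\Z$ that send adjacent vertices to distinct points at distance at most $\rho$. Let $a$ be their number up to translation, and $b$ the sum of the widths (maximum minus minimum) of these $a$ maps. Each width is at most $2D\rho$, so $\hom(F,\mathsf P_N)=aN-b$ for $N>2D\rho$. For such $N$, no cycle of $F$ can wind around $\Z_N$, so $\hom(F,\mathsf C_N)=aN$. The claim follows from $an-b=an'+\big(a(n-n')-b\big)$.

\paragraph{Step 2: Revealing residues.} In the new model, reveal the items that lie on the path, with their positions. For the items on the cycle, reveal their positions modulo $M$. Call each residue class $m\in[M]$ a dataset, and write the position of its $i$-th item as $m+M\pi_m(i)$. Given the revealed information, the $\pi_m:[K]\to\Z_K$ are independent uniform bijections.

Two items of the same dataset are never adjacent. For $m<m'$, let $r$ be the unique integer in $[-\rho,\rho]$ congruent to $m'-m$ modulo $M$. The items $(i,m)$ and $(j,m')$ are adjacent exactly when
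\[
\pi_{m'}(j)-\pi_m(i)=g_{mm'}:=(r-m'+m)/M\quad\text{in }\Z_K .
\]
So the random entries of $X$ are the $\lambda\Gamma_e$ for $e\in\cE$, each observed twice. Apply \eqref{eq:SW} conditionally to each $\Gamma_e$, and sum. With $s=2\lambda^2$, Proposition~\ref{prop:sum} gives
\[
\binom n2\MMSE\ge|\cE|\frac{K-1}{K^2}-\sum_{k=2}^{D+1}ks^{k-1}T_k\ge n'\rho\Big(1-\frac1K\Big)(1-\eta).
\]
Finally, $\binom n2\Var(x)\le\binom n2\E x\le n\rho$ and $n'/n\ge1-(D+1)/K$.\qed

\section{Proofs of the upper bounds}

We use two standard facts. First, we may decrease $\lambda$ freely. Indeed, for $a\in(0,1)$ and fresh noise $Z'$, the matrix $aY+\sqrt{1-a^2}Z'$ follows the model with parameter $a\lambda$. Averaging a polynomial over $Z'$ increases neither its degree nor its risk.

Second, for $\delta\in(0,1)$, $q\ge1$ and $d=\lceil2q/\delta^2\rceil$, let
\[
\chi_{\delta,q}(t)=\sum_{j>d/2}\binom dj\Big(\frac{1+t}2\Big)^j\Big(\frac{1-t}2\Big)^{d-j}.
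\]
This polynomial maps $[-1,1]$ to $[0,1]$. By Hoeffding's inequality, it is within $e^{-q}$ of $\1\{t>0\}$ for $\delta\le|t|\le1$. For all real $t$, both $|\chi_{\delta,q}(t)|$ and $|1-\chi_{\delta,q}(t)|$ are at most $\max(1,|t|)^d$.

\subsection{Proof of Proposition~\ref{prop:spectral}}

In this proof, constants may depend on $\eps$. Condition on the labels. Put $M'=M-2$, $n=KM'$ and $b=\sqrt{np}$. Stack the datasets $3,\dots,M$ into $Y_0=A\mu+Z_0\in\R^{n\times p}$. The membership matrix $A$ satisfies $A^\top A=M'I_K$. Let $\Pi$ be the projection on its range, and $\beta=\lambda^2M'$. Then $Y_0=(I+\beta\Pi)^{1/2}G$ for a standard Gaussian matrix $G$. Decreasing $\lambda$, we may assume that $\theta:=\beta\sqrt{p/n}$ equals $1+\eps/4$. Then $\Delta^2=\theta b/M'$. Define $\delta>0$ by $\theta+1/\theta=2+4\delta$.

For $a\ge a'$, the singular values of an $a\times a'$ standard Gaussian matrix are within $\sqrt{a'}+\sqrt K$ of $\sqrt a$, with probability at least $1-2e^{-K/2}$ \cite{DS01}. We use this a bounded number of times, so Steps 1 and 2 hold with probability at least $1-Ce^{-K/2}$. Note that $\sqrt K(\sqrt n+\sqrt p)=o(b)$.

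\paragraph{Step 1: The spectrum.} Write the nonzero eigenvalues of $Y_0^\top Y_0$ as $n+p+b\,t_j$, with $t_1\ge t_2\ge\cdots$. We have $\|Z_0\|^2\le n+p+(2+\delta)b$, and $A\mu$ has rank $K$, so $t_{K+1}\le2+\delta$. From $Y_0^\top Y_0=G^\top G+\beta G^\top\Pi G$, we get $-3\le t_j\le5$ for all $j$.

We show that $t_K\ge2+3\delta$ by block bidiagonalisation, as in \cite{BV16}. Fix an integer $r$, and let the columns of $U_1$ be an orthonormal basis of the range of $A$. Alternating polar decompositions on the right and on the left produces orthonormal systems $(V_1,\dots,V_r)$ in $\R^p$ and $(U_1,\dots,U_{r+1})$ in $\R^n$, made of blocks of $K$ vectors, such that
\[
GV_j=U_jA_j+U_{j+1}B_j .
\]
By rotation invariance, $A_j$ and $B_j$ are square roots of $K\times K$ Wishart matrices with $p-(j-1)K$ and $n-jK$ degrees of freedom. So they are within $O(\sqrt K)$ of $\sqrt pI$ and $\sqrt nI$. For unit vectors $y\in\R^r$ and $a\in\R^K$, put $w=\sum_jy_jV_ja$ and $y_{r+1}=0$. Uniformly in $a$,
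\begin{align*}
\|Y_0w\|^2&=(1+\beta)y_1^2\|A_1a\|^2+\sum_{j\le r}\|y_jB_ja+y_{j+1}A_{j+1}a\|^2\\
&=n+p+b\Big(\theta y_1^2+2\sum_jy_jy_{j+1}+o(1)\Big).
\end{align*}
For $y_j$ proportional to $\theta^{-j}$, the quantity $\theta y_1^2+2\sum_jy_jy_{j+1}$ tends to $\theta+1/\theta$ as $r\to\infty$. Fix $r$ large. The vectors $w$ form the unit sphere of a $K$-dimensional space, so $t_K\ge2+3\delta$.

\paragraph{Step 2: A polynomial projection.} Let $Q=h(Y_0^\top Y_0)$, where
\[
h(t)=\frac t{n+p}\ \chi_{\delta/8,\,\log N}\Big(\frac{t-n-p-(2+2\delta)b}{8b}\Big).
\]
Let $\hat P$ be the projection on the top $K$ eigenvectors of $Y_0^\top Y_0$. By Step 1,
\[
\tfrac12\hat P\preceq Q\preceq\frac{Y_0^\top Y_0}{n+p},\qquad\|Q\|\le4,\qquad\|Q\|_F^2\le CK .
\]
With $R=\min(b,n)/M'$, we claim that, for some constants $c_1\le C_1$,
\begin{equation}\label{eq:sep}
c_1R\,I_K\preceq\mu Q\mu^\top\preceq C_1R\,I_K .
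\end{equation}
Let $w$ be a unit vector in the range of $\hat P$, and put $z=\|A\mu w\|=\sqrt{M'}\|\mu w\|$. As $\|\Pi Z_0\|\le2\sqrt p$, we have $\|Y_0w\|^2\le\|Z_0\|^2+4z\sqrt p+z^2$. Hence $z^2+4z\sqrt p\ge2\delta b$, and so $z^2\ge c\min(b,n)$. Restricted to the range of $\hat P$, the matrix $\mu$ is square, so this gives the lower bound. For the upper bound, use $\|\mu\|\le2\Delta$ and $\|Z_0\mu^\top\|\le2\sqrt n\|\mu\|$:
\[
\|\mu Q\mu^\top\|\le\frac{\|Y_0\mu^\top\|^2}{n+p}\le C\,\frac{M'\Delta^4+n\Delta^2}{n+p}\le\frac{C'}{M'}\cdot\frac{np+nb}{n+p}\le C_1R .
\]

\paragraph{Step 3: Thresholding.} Let $y=Y_{(1,1)}-Y_{(1,2)}$ and $T=y^\top Qy-2\tr Q$. Condition on $\mu$ and $Y_0$. By \eqref{eq:sep}, the mean of $T$ is $0$ if $x=1$, and lies in $[2c_1R,2C_1R]$ if $x=0$. Its fluctuation is the sum of a Gaussian of variance $O(R)$ and of a centred Gaussian quadratic form with matrix $2Q$. We have $R\le K$ and $R^2/K=\min(p/M',K)\ge\log^4N$. By Bernstein's inequality, the fluctuation is at most $c_1R/2$, except with probability $Ce^{-c\log^4N}$. Set
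\[
f=1-\chi_{c_1/(6C_1),\,2\log N}\Big(\frac{T/R-c_1}{3C_1}\Big).
\]
This polynomial has degree $O(\log^2N)$, and $|f-x|\le N^{-2}$ except with probability $Ce^{-c\log^4N}$. We always have $|f|\le(N+N\|Y\|_F)^{C\log^2N}$, so $\E f^4\le e^{C\log^3N}$. By Cauchy--Schwarz, $\E(f-x)^2\le N^{-3}$ for large $N$.

Finally, $f$ is computable in polynomial time, and rounding it gives $x$ except with probability $4N^{-3}$. Do the same for each of the at most $N^2$ pairs in $\cE$.\qed

\subsection{Proof of Proposition~\ref{prop:search}}

We write a search over small subsets, in the spirit of \cite{DKWB24}, as a polynomial. Decreasing $\lambda$, assume $\Delta^4=Cp\log(n)/m$. Then $m\lambda^2\le1$ and $\Delta^2\ge C\log n$. Let $q=5\log n$, and let $\chi=\chi_{1/8,q}$, of degree $d=O(\log n)$. Let $S$ range over the sets that have one site in each of the datasets $1,\dots,m$ and contain $(1,1)$ and $(1,2)$. Define
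\[
f=\sum_Sf_S,\qquad f_S=\prod_{u\in S}\chi\Big(T_u-\frac34\Big),\qquad T_u=\frac{\langle Y_u,\sum_{v\in S}Y_v\rangle-p}{m\Delta^2}.
\]
The degree of $f$ is at most $2md$.

Condition on the labels and fix $S$. The mean $t_u$ of $T_u$ is the fraction of $S$ that shares the label of $u$. Put $g_u=T_u-t_u$ and $\theta=d+8q$. Let $h(g)=1$ for $|g|\le1/8$ and $h(g)=e^{\theta|g|}$ otherwise. The factor $\chi_u=\chi(T_u-3/4)$ satisfies
\[
|\chi_u|\le h(g_u),\qquad|\chi_u|\le n^{-5}h(g_u)\ \text{ if }t_u\le\tfrac12,\qquad|1-\chi_u|\le n^{-5}h(g_u)\ \text{ if }t_u=1 .
\]
Let $a\in\{0,\pm1\}^S$ have $j$ nonzero entries. Then $m\Delta^2\sum_ua_ug_u$ is a sum of $p$ i.i.d.\ terms. Each is a centred product of two jointly Gaussian variables with mean zero and variances at most $2j$ and $2m$. Since $\theta/\Delta^2$ is small, the standard sub-exponential bound gives, for $C$ large,
\[
\E\exp\Big(4\theta\sum_ua_ug_u\Big)\le\exp\Big(\frac{C'\theta^2jp}{m\Delta^4}\Big)\le e^{\theta j/8}.
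\]
We also have $h(g)^2\le1+e^{-\theta/4}(e^{4\theta g}+e^{-4\theta g})$. Expanding the product gives $\E\prod_uh(g_u)^2\le(1+2e^{-\theta/8})^m\le2$.

Exactly $x$ of the sets $S$ carry a single label, and for such a set $\|f_S-1\|_{L^2}\le\sqrt2\,mn^{-5}$. Otherwise, let $j\ge1$ be the number of sites of $S$ outside a largest label class. These sites have $t_u\le1/2$, so $\|f_S\|_{L^2}\le\sqrt2\,n^{-5j}$. There are at most $K(mK)^j\le n^{2j}$ such sets. Since $n\ge4$,
\[
\|f-x\|_{L^2}\le\sqrt2\Big(n^{-4}+\sum_{j\ge1}n^{-3j}\Big)\le\frac1n .
\]
This proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:serupper}}

Condition on $\pi$. Write $A=(Y+Y^\top)/\sqrt{2n}=S+G$, where $S=\sqrt{2/n}\,X$ and $G$ is a GOE matrix with off-diagonal variance $1/n$. We have $\|S\|\le\theta+o(1)$ and $\|S\|_F^2=O(n/\rho)=o(n)$. Let $\theta'=(1+\theta)/2$, and define $\delta>0$ by $\theta'+1/\theta'=2+4\delta$. Let $\hat P$ be the spectral projection of $A$ on $[2+2\delta,\infty)$.

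Test $S$ on the indicators of intervals of $\ell\rho$ positions, separated by gaps of $\rho$ positions, with $\ell$ a large constant. This shows that $S$ has at least $c_\theta n/\rho$ eigenvalues above $\theta'$. Let $u$ be a unit eigenvector for such an eigenvalue $t$. Put $A_0=tuu^\top+G$ and $S'=S-tuu^\top$.

For fixed $j$, the vector $A_0^ju$ has bounded norm with high probability, and its law is invariant under the rotations that fix $u$. Since $S'u=0$ and $\|S'\|_F^2=o(n)$, we get $\|S'A_0^ju\|\to0$ in probability. By induction, $\|A^ju-A_0^ju\|\to0$. Polynomial approximation then gives $u^\top h(A)u-u^\top h(A_0)u\to0$ for every continuous function $h$.

For fixed $t>1$, the top eigenvalue of $A_0$ tends to $t+1/t$, and the squared overlap of its eigenvector with $u$ tends to $1-t^{-2}$ \cite{BN11}. Take $h$ with values in $[0,1]$, equal to $0$ below $2+2\delta$ and to $1$ above $2+3\delta$. Arguing along subsequences on which $t$ converges, we obtain $\E\,u^\top\hat Pu\ge1-(\theta')^{-2}-o(1)$, uniformly over these eigenvectors. Hence $\E\tr\hat P\ge c'_\theta n/\rho$.

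Outside an event of exponentially small probability, $\|G\|\le2+\delta$. Then $\langle S,\hat P\rangle\ge\delta\tr\hat P$, and so $\|S-\delta\hat P\|_F^2\le\|S\|_F^2-\delta^2\tr\hat P$. Thus $\hat X=\delta\sqrt{n/2}\,\hat P$ has risk at most $(1-c''_\theta)\|X\|_F^2$. To conclude, $\|\E X\|_F^2=o(\|X\|_F^2)$, because $\rho\to\infty$ and $\rho=o(n)$.\qed

\end{document}
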